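\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\HH{{\mathbb H}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\OO{{\mathcal O}}
\def\LL{{\mathcal L}}
\def\G{{\mathbf G}}
\def\g{{\mathfrak g}}
\def\ft{{\mathfrak t}}
\def\fc{{\mathfrak c}}
\def\p{{\mathfrak p}}
\def\bs{\backslash}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Spin Structures and Isospectrality]
{Spin Structures and Non-Commensurable Isospectral Hyperbolic Manifolds}
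\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Reid, the Laplace spectrum of a compact arithmetic
Riemann surface determines its commensurability class. We prove that
the Dirac spectrum does not. In every dimension $n\ge2$ there are
arbitrarily many closed hyperbolic spin manifolds which share a Dirac
spectrum and are pairwise non-commensurable. For congruence surfaces
we determine exactly which commensurability classes can share a
spectrum. In dimension three we find a closed manifold with the same
Dirac spectrum as a non-compact one.

The examples come from arithmetic groups which differ only at places
above $2$. At such places a spin structure can remove all the
representations that distinguish the groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold. Kac's question
\cite{Kac} asks how much of $M$ can be recovered from the eigenvalues
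of its Laplacian. When $M$ carries a spin structure, one may ask the
same of its Dirac operator. Two spin manifolds are \emph{Dirac
isospectral} if their Dirac operators have the same eigenvalues with
the same multiplicities. Neither spectrum determines the isometry
class: see Vign\'eras \cite{Vig} and Sunada \cite{Sun} for the
Laplacian, and \cite{AB,BL,MP} for the Dirac operator.

The pairs of Vign\'eras and Sunada are \emph{commensurable}: they have
a common finite Riemannian cover. Reid \cite{Reid} proved that Laplace
isospectral arithmetic surfaces are always commensurable. The same
holds for closed arithmetic hyperbolic $n$-manifolds whenever
$n\not\equiv1\pmod 4$ \cite{CHLR,PR1,PR2,Gar}, and many congruence
surfaces are even determined up to isometry \cite{KM}. In the other
direction, Lubotzky, Samuels and Vishne \cite{LSV} found isospectral
non-commensurable quotients of the symmetric spaces of $\PGL_d(\R)$
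and $\PGL_d(\C)$ for $d\geq3$. They compare distinct division algebras
ramified at the same places, and for $d=2$ there are no such pairs.

For the Dirac operator we show that commensurability fails in every
dimension, and in particular for Riemann surfaces.

\begin{Thm}\label{main}
For every $n\ge2$ and every $m\ge1$ there are $m$ closed connected
arithmetic hyperbolic spin $n$-manifolds which are Dirac isospectral
and pairwise non-commensurable.
\end{Thm}

We know of no earlier example of non-commensurable hyperbolic
manifolds with the same Dirac spectrum. The theorem does not decide
whether Riemann surfaces isospectral for the Laplacian on functions
are commensurable. That problem remains open for non-arithmetic
surfaces.

For congruence surfaces we can say exactly what is left of Reid's
theorem. Let $k\subset\R$ be a totally real number field. A quaternion
division algebra $B$ over $k$ is \emph{Fuchsian} if it splits at the
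given real place and at no other real place. Its norm one group $B^1$
then lies in $\SL_2(\R)$. A torsion free congruence subgroup of $B^1$
defines a closed hyperbolic surface with a spin structure, which we
call a \emph{congruence spin surface} of $B$. Two Fuchsian algebras
give commensurable surfaces only if they have the same center
$k\subset\R$ and are isomorphic over $k$ (see \cite{Reid}).

\begin{Thm}\label{surfaces}
Let $B_1,B_2$ be Fuchsian algebras over $k_1,k_2\subset\R$. The
following are equivalent.
\begin{enumerate}
\item Some congruence spin surface of $B_1$ is Dirac isospectral to
some congruence spin surface of $B_2$.
\item $k_1=k_2$, and $B_1,B_2$ ramify at the same places of odd
residue characteristic.
\end{enumerate}
\end{Thm}

For instance, $2$ splits in $\Q(\sqrt{17})$, and one may take the two
Fuchsian algebras over this field whose finite ramification consists
of a single place above $2$.

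B\"ar \cite{Bar} showed that the Dirac spectrum of a cusped hyperbolic
manifold can be discrete. It can even be the spectrum of a closed one.

\begin{Thm}\label{cusped}
There are two complete hyperbolic spin $3$-manifolds of finite volume,
one closed and one non-compact, whose Dirac operators are unitarily
equivalent.
\end{Thm}

\medskip

The proofs are representation theoretic. Put $G=\Spin(n,1)$ and
$K=\Spin(n)$, so that $G/K=\HH^n$. A torsion free lattice
$\Lambda\subset G$ does not contain $-1$, and the bundle
$\Lambda\bs G\to\Lambda\bs\HH^n$ is a spin structure. Let
$L^2_-(\Lambda\bs G)$ be the space of \emph{odd} functions, those with
$\phi(-g)=-\phi(g)$. The next fact is standard.

\begin{Prop}\label{reps}
If $L^2_-(\Lambda_1\bs G)\cong L^2_-(\Lambda_2\bs G)$ as unitary
representations of $G$, then the Dirac operators of
$\Lambda_1\bs\HH^n$ and $\Lambda_2\bs\HH^n$ are unitarily equivalent.
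\end{Prop}

Indeed, $-1$ acts as $-1$ on the spinor module $\Sigma$, so the space
of spinor fields is $(L^2_-(\Lambda\bs G)\otimes\Sigma)^K$. The Dirac
operator is the closure of $\sum X_i\otimes c(X_i)$ on smooth vectors.
Here $(X_i)$ is an orthonormal basis of the Cartan complement of the
Lie algebra of $K$, and $c$ is Clifford multiplication.

Now let $\Gamma\subset G$ be a torsion free lattice and
$\chi:\Gamma\to\{\pm1\}$ a character. Let $L^2(\Gamma\bs G,\chi)$
consist of the functions with $\phi(\gamma g)=\chi(\gamma)\phi(g)$.
The group $\Lambda=\{\chi(\gamma)\gamma:\gamma\in\Gamma\}$ is a
torsion free lattice, giving another spin structure on the same
manifold, and
\begin{equation}\label{twist}
L^2_-(\Lambda\bs G)=L^2_-(\Gamma\bs G,\chi).
\end{equation}
So we are free to twist by characters of order two. In residue
characteristic $2$, such a character of a compact open subgroup can
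occur only in supercuspidal representations. This makes it possible to
compare groups with \emph{different} ramification.

To state the local result we need, let $F$ be a $p$-adic field. If two
quadratic spaces have the same dimension and discriminant, their spin
groups are inner forms of each other. To fix the twisting, we
\emph{orient} the spaces by generators of their top exterior powers
having equal norm. We then use isometries over $\bar F$ which preserve
these generators. Any two such \emph{oriented} isometries differ by an
element of $\SO$.

We use the usual language of endoscopy, as in \cite[\S1]{KV}. In
orbital integrals over $F$, the maximal compact subgroup of a torus
has volume one. Functions on inner forms \emph{match} if their stable
orbital integrals agree at corresponding strongly regular classes and
vanish at classes with no counterpart. A function on a simply
connected group, or on its Lie algebra, is \emph{stabilizing} if zero
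is a transfer of it for every endoscopic triple $(H,s,\eta)$ with
$s\ne1$. That is, the $\kappa$-orbital integrals attached to all these
triples vanish. A \emph{sign function} is a character $U\to\{\pm1\}$
of a torsion free compact open subgroup $U$, extended by zero. The
group $\SO(V)$ acts on $\Spin(V)$ by conjugation, and we write
$f^g(x)=f(gxg^{-1})$.

\begin{Thm}\label{basic}
Let $N\ge3$, and let $F$ be a finite unramified extension of $\Q_2$
whose residue field has at least $N^2$ elements.
\begin{enumerate}
\item[(a)] Let $V^+$ be a quadratic space over $F$ of dimension $N$
and Witt index $\lfloor N/2\rfloor$. Let $V^-$ be the other space of
the same dimension and discriminant. There are sign functions $f^\pm$
on $\Spin(V^\pm)(F)$ and a constant $c\neq0$ such that $f^-$ matches
$cf^+$.
\item[(b)] There are a quadratic space $V^\circ$ of dimension $N$ and
a sign function $f^\circ$ on $\Spin(V^\circ)(F)$ such that
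$\sum_g(f^\circ)^g$ is stabilizing. Here $g$ runs over representatives
of $\SO(V^\circ)(F)$ modulo the image of $\Spin(V^\circ)(F)$.
\end{enumerate}
\end{Thm}

In Section \ref{sec:iso} we take global forms which are $V^+$ at half
of a set of places and $V^-$ at the other half. The constant $c$ then
cancels, and the stable trace formula gives isospectrality.
Non-commensurability is proved in Section \ref{sec:nonc}, and Theorem
\ref{basic} in Section \ref{sec:basic}. Section \ref{sec:low} proves
Theorems \ref{surfaces} and \ref{cusped}. It uses the
Jacquet--Langlands correspondence and is independent of Sections
\ref{sec:iso}--\ref{sec:basic}.

The plan of comparing inner forms ad\`elically and descending by
strong approximation is that of \cite{LSV}. Our sign functions are
order two instances of the toral characters of Adler \cite{Adl} and Yu
\cite{Yu}. We transfer them by means of the Fourier transform, as
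Kazhdan and Varshavsky \cite{KV} do for Deligne--Lusztig functions.
The device of removing endoscopy by a condition at one place is taken
from Kottwitz and Labesse \cite{Ko2,Lab1}.

\section{Isospectrality}\label{sec:iso}

Fix $n\ge2$ and $t\geq1$, and put $N=n+1$. Let $F$, $V^\pm$,
$V^\circ$, $f^\pm$ and $f^\circ$ be as in Theorem \ref{basic}.

Choose a totally real field $k$ with distinct places
$w,v_1,\dots,v_{2t}$, each with completion $F$. To find one, take a
monic rational polynomial which is $2$-adically close to a separable
polynomial defining the algebra $F^{2t+1}$, has only real roots, and
is Eisenstein at $3$. Fix a real place $v_0$, and use it to regard $k$
as a subfield of $\R$. Let $\A$ be the ring of ad\`eles of $k$, and
$\A_f$ its finite part.

By weak approximation there is a quadratic space $V$ over $k$ with the
following completions. It has signature $(n,1)$ at $v_0$ and is
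positive definite at the other real places. It is isometric to
$V^\circ$ at $w$, to $V^-$ at $v_1,\dots,v_t$, and to $V^+$ at
$v_{t+1},\dots,v_{2t}$. Let $I\subset\{1,\dots,2t\}$ have $t$
elements. By \cite[72:1]{OM} there is a space $V_I$, of the same
discriminant as $V$, with
$$
V_{I,v_j}\cong\begin{cases}V^-&j\in I,\\ V^+&j\notin I,\end{cases}
\qquad V_{I,v}\cong V_v\quad\text{at all other places } v,
$$
since an even number of Hasse invariants have been changed. The group
$\G_I=\Spin(V_I)$ is anisotropic over $k$, because $k\ne\Q$.

Orient $V$ and all the $V_I$ by generators of the same norm. At each
$v_j$, rescale the orientations of $V^+$ and $V^-$ by a common factor
so that they have this norm too. This does not affect matching.
Composing with reflections, we make all the local isometries displayed
above oriented. Fix a lattice $\LL\subset V$. By \cite[92:1]{OM} we
may assume that at almost every $v$ the isometry carries the
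completion of a fixed lattice of $V_I$ onto $\LL_v$. From now on these
isometries are identifications. In particular $\G_I(k_{v_0})=G$. The
groups $\G_I$ have a common quasi-split inner form $\G^*$, and the
identifications are compatible with the inner twistings.

Choose a finite set $A\subset k^\times$ of totally positive elements
which are squares at every $v_j$ and represent all square classes at
$w$. Let $S$ be a finite set of finite places, containing those above
$2$, such that at the finite places outside $S$ the lattice $\LL_v$ is
unimodular and the elements of $A$ are units. For each finite place we
define a compact open subgroup $U_v\subset\G_I(k_v)$ and a character
$\chi_v$ of it:
\begin{itemize}
\item at $w$ and at the $v_j$, they are given by $f^\circ$ and $f^\pm$;
\item at the other $v\in S$, $U_v$ is an Iwahori subgroup, the same
for all $I$, and $\chi_v=1$;
\item for $v\notin S$, $U_v$ is the preimage of $\SO(\LL_v)$ and
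$\chi_v=1$.
\end{itemize}
Put $U_I=\prod U_v$ and $\chi_I=\prod\chi_v$. The group
$\Gamma_I=\G_I(k)\cap U_I$ is a cocompact lattice in $G$. It is
torsion free because $U_w$ is.

Fix a Haar measure on $G$, and give volume one to each $U_v$ and to
each compact real factor. For $f_0\in C_c^\infty(G)$, let $f_I$ be the
function on $\G_I(\A)$ which is the product of $f_0$ at $v_0$, of $1$
at the other real places, and of $\chi_I$ extended by zero. Let $R_I$
be the regular representation on $L^2(\G_I(k)\bs\G_I(\A))$. The factor
of $f_I$ away from $v_0$ projects onto the functions which are
invariant under the compact real factors and transform by $\chi_I$
under $U_I$. By strong approximation \cite[Theorem~7.12]{PlR},
restriction to $G$ identifies this space with
$L^2(\Gamma_I\bs G,\chi_I)$. Thus
\begin{equation}\label{trace}
\tr R_I(f_I)=\tr\bigl(f_0\mid L^2(\Gamma_I\bs G,\chi_I)\bigr).
\end{equation}

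\begin{Lem}\label{conj}
Let $g\in\SO(V^\circ)(F)$. The trace \eqref{trace} does not change if
the factor $f^\circ$ of $f_I$ is replaced by $(f^\circ)^g$.
\end{Lem}
\begin{proof}
Over any field of characteristic zero, the image of $\Spin$ in $\SO$
is the kernel of the spinor norm. Let $a\in A$ represent the spinor
norm of $g$. As $a$ is totally positive and $N\geq 3$, it is the
spinor norm of some $\gamma\in\SO(V_I)(k)$ \cite[101:8]{OM}.
Conjugation by $\gamma$ is a $k$-automorphism of $\G_I$ preserving
Haar measure, so $\tr R_I(f_I^\gamma)=\tr R_I(f_I)$.

We compare local factors. At $w$, the elements $\gamma$ and $g$ differ
by an element of the image of $\G_I(k_w)$. At the real places and at
the $v_j$, the number $a$ is a square, so $\gamma$ lies in the image
of $\G_I(k_v)$. At the remaining places of $S$, conjugation by
$\gamma$ takes $U_v$ to an Iwahori subgroup, and all Iwahori subgroups
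are conjugate in $\G_I(k_v)$. Outside $S$, the unit $a$ is the spinor
norm of an element of $\SO(\LL_v)$ \cite[92:5]{OM}, and this group
normalizes $U_v$. Finally, $\gamma\in\SO(\LL_v)$ for almost all $v$.
Hence $f_I^\gamma$ is conjugate under $\G_I(\A)$ to the modified
function, and the two have the same trace.
\end{proof}

We use the following case of the stable trace formula.

\begin{Thm}[Langlands, Kottwitz]\label{stf}
Let $\G^*$ be a quasi-split simply connected semisimple group over a
number field $k$. There is a distribution $\mathcal S$ on $\G^*(\A)$
with the following property. Let $\G$ be an anisotropic inner form of
$\G^*$, and let $f=\bigotimes f_v\in C_c^\infty(\G(\A))$ be
stabilizing at some finite place. If
$f^*=\bigotimes f_v^*\in C_c^\infty(\G^*(\A))$ and $f_v^*$ matches
$f_v$ for every $v$, then the trace of $f$ on $L^2(\G(k)\bs\G(\A))$ is
$\mathcal S(f^*)$.
\end{Thm}

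For anisotropic $\G$ the trace equals the elliptic part of the trace
formula. This is stabilized in \cite[Theorem~9.6]{Ko1}, completed for
the central terms by \cite{Ko2}; see also \cite{Lab2}. The transfer
hypotheses made there are now theorems \cite{Sh,Bou,LS,Wal,Ngo}, and
in particular $f^*$ exists. The dual group of $\G$ has trivial center,
so every endoscopic triple other than that of $\G^*$ has $s\ne1$ and
contributes zero. The Haar measure on $\G(\A)$ is arbitrary, since
rescaling it rescales the trace and $f^*$ by the same factor.

\begin{Prop}\label{iso}
Up to isomorphism, the representation $L^2(\Gamma_I\bs G,\chi_I)$ of
$G$ does not depend on $I$.
\end{Prop}
\begin{proof}
By Lemma \ref{conj} we may replace $f^\circ$ in \eqref{trace} by the
average of the functions $(f^\circ)^g$ of Theorem \ref{basic}(b). Then
Theorem \ref{stf} applies.

Away from the $v_j$ the local factors do not depend on $I$, so we may
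choose the matching functions on $\G^*$ independently of $I$. At $v_j$
let $f_j^*$ match $f^+$. Then $cf_j^*$ matches $f^-$. Let $f^*$ be the
product of the $f_j^*$ and of the functions chosen at the other
places. We obtain
$$
\tr\bigl(f_0\mid L^2(\Gamma_I\bs G,\chi_I)\bigr)
=c^{|I|}\mathcal S(f^*)=c^{t}\mathcal S(f^*).
$$
The right side is independent of $I$ for every $f_0\in C_c^\infty(G)$.
The claim follows from the linear independence of characters
\cite[Lemma~16.1.1]{JL}.
\end{proof}

Put $\Lambda_I=\{\chi_I(\gamma)\gamma:\gamma\in\Gamma_I\}$ and
$M_I=\Lambda_I\bs\HH^n$. By \eqref{twist} and Propositions \ref{reps}
and \ref{iso}, the closed spin manifolds $M_I$ are Dirac isospectral.

\section{Non-commensurability}\label{sec:nonc}

\begin{Prop}
If $M_I$ and $M_J$ are commensurable, then $I=J$.
\end{Prop}
\begin{proof}
The groups $\Lambda_I$ and $\Gamma_I$ have the same image in
$\SO(V_I)(k)$. A common finite cover gives an element
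$h\in\operatorname{O}(n,1)$ which conjugates a finite index subgroup
$\Delta$ of this image into $\SO(V_J)(k)$. By Borel's density theorem,
$\Delta$ is Zariski dense in $\SO(V_I)$. So conjugation by $h$ is an
isomorphism $\SO(V_I)\to\SO(V_J)$ which takes a Zariski dense set of
$k$-points to $k$-points, and it is therefore defined over $k$.

Consequently the two groups have the same rank over each $k_{v_j}$.
The rank of $\SO(V_I)$ there is the Witt index of $V_{I,v_j}$. A space
of Witt index $\lfloor N/2\rfloor$ is determined by its discriminant,
so $V^-$ has smaller Witt index than $V^+$. Hence $j\in I$ if and only
if $j\in J$.
\end{proof}

Taking $t$ with $\binom{2t}{t}\ge m$ completes the deduction of
Theorem \ref{main} from Theorem \ref{basic}.

\section{Proof of Theorem \ref{basic}}\label{sec:basic}

Let $\OO$ be the ring of integers of $F$, and let $q\geq N^2$ be the
size of the residue field $\OO/2\OO$. Compose
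$x\mapsto\frac12\Tr_{F/\Q_2}(x)$ with a character of $\Q_2$ whose
kernel is $\Z_2$, and call the result $\psi$. Then $\psi$ is trivial
on $2\OO$, and $\psi(\OO)=\{\pm1\}$.

Let $\G=\Spin(V)$ for a quadratic space $V$ of dimension $N$ over $F$,
and let $\g$ be the Lie algebra of $\G(F)$. The form $\tr_V(YZ)$
identifies $\g^*$ with $\g$, compatibly with inner twistings. Together
with $\psi$ it defines a Fourier transform $\phi\mapsto\hat\phi$. We
need the following theorem of Waldspurger \cite{Wal}, which is
unconditional by \cite{Ngo} and holds in every residue characteristic;
see \cite[Theorem~4.1.3]{KV}.

\begin{Thm}[Waldspurger]\label{wald}
Let $(H,s,\eta)$ be an endoscopic triple for $\G$, and give the Lie
algebra of $H$ the invariant form induced by that of $\g$. There is a
constant $e\ne0$ such that, whenever $\phi^H$ is a transfer of
$\phi\in C_c^\infty(\g)$, the function $e\,\widehat{\phi^H}$ is a
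transfer of $\hat\phi$.
\end{Thm}

For $s=1$ this says that the Fourier transform preserves matching, up
to a non-zero constant. For $\phi^H=0$ it shows that the Fourier
transform of a stabilizing function is stabilizing.

\medskip

Suppose that $\G$ has an anisotropic maximal torus $T$ which splits
over a finite unramified extension $E/F$. Let $x$ be the Galois fixed
point of the apartment of $T$ in the building of $\G(E)$. We use the
Moy--Prasad filtrations at $x$; see \cite[\S1]{Adl} or
\cite[Chapter~13]{KP}. Choose Chevalley root vectors $e_\alpha$ over
$E$, and the corresponding origin of the apartment. Let $H_\alpha$ be
the coroot vectors, and $e_\alpha^*$ the functionals dual to the
$e_\alpha$. Over $E$ the filtrations of $\g$ and $\g^*$ are, for
$a\in\R$,
\begin{gather*}
2^{\lceil a\rceil}X_*(T)\otimes\OO_E\ \oplus\
\bigoplus_\alpha 2^{\lceil a-\alpha(x)\rceil}\OO_E\,e_\alpha,\\
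2^{\lceil a\rceil}X^*(T)\otimes\OO_E\ \oplus\
\bigoplus_\alpha 2^{\lceil a-\alpha(x)\rceil}\OO_E\,e^*_{-\alpha}.
\end{gather*}
In each line the two summands, the \emph{toral part} and the
\emph{root part}, are Galois stable. As $E/F$ is unramified, these
lattices descend to lattices $\g_a\subset\g$ and $\g_a^*\subset\g^*$.
Let $\ft_a^*$ be the toral part of $\g_a^*$, and let
$P_a\subset\G(F)$, for $a>0$, be the Moy--Prasad subgroups. The
subscript $a+$ denotes the union over larger indices. The lattice
$\g^*_{0+}$ is the annihilator of $\g_0$ for the pairing
$\psi(\xi(Y))$.

For $a>0$ we have $P_a/P_{a+}\cong\g_a/\g_{a+}$. If $g\in P_a$
corresponds to $Y\in\g_a$ and $\xi\in\g_b^*$, then
\begin{equation}\label{mp}
\ad^*(Y)\xi\in\g^*_{a+b},\qquad
\Ad^*(g)\xi\equiv\xi+\ad^*(Y)\xi\pmod{\g^*_{(a+b)+}}.
\end{equation}

There is an $X\in\ft_0^*$ such that every $X(H_\alpha)$ is a unit.
Indeed, $\G$ is simply connected, so each coroot belongs to a basis of
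$X_*(T)$ and is non-zero modulo $2$. Each condition
$X(H_\alpha)\equiv0$ therefore defines a proper $\F_q$-subspace of
$\ft_0^*/2\ft_0^*$. There are fewer than $q$ roots, so these subspaces
do not cover the space. Fix such an $X$, and put
$$
\fc=X+\ft^*_{0+},\qquad
\phi=\text{the characteristic function of }X+\g^*_{0+}.
$$
No element of $\fc$ vanishes on a coroot, so each is regular with
centralizer $T$. The first step of the next proof is the argument of
\cite[\S2.3]{Adl} and \cite[\S8]{Yu}.

\begin{Lem}\label{orbital}
There is a constant $C>0$ such that the orbital integral of $\phi$ at
any regular semisimple $\xi\in\g^*$ is
$$
O_\xi(\phi)=C\cdot\#\{Z\in\fc: Z\text{ is $\G(F)$-conjugate to }\xi\}.
$$
\end{Lem}
\begin{proof}
By \eqref{mp}, the group $P=P_{0+}$ preserves $X+\g^*_{0+}$. We claim
that each $P$-orbit in this set meets $\fc$ exactly once.

We have $\ad^*(e_\alpha)X=\pm X(H_\alpha)e^*_{-\alpha}$. Hence
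$Y\mapsto\ad^*(Y)X$ maps the root part of $\g_a$ bijectively onto the
root part of $\g_a^*$. Consider $Z+\rho$, where $Z\in\fc$ and $\rho$
lies in the root part of $\g_a^*$ for some $a>0$. Choose $Y\in\g_a$
with $\ad^*(Y)X=-\rho$, and let $g\in P_a$ correspond to $Y$. By
\eqref{mp}, $\Ad^*(g)(Z+\rho)\in Z+\g^*_{a+}$. This element has the
same form as before, with a larger $a$. The jumps of the filtration
are discrete, so on repeating the step the conjugating elements
converge in $P$. Thus every orbit meets $\fc$.

If $g\in P$ carries one element of $\fc$ to another, it normalizes
$T$. But $P$ lies in the big cell $\mathbf U^-T\mathbf U^+$ over $E$,
which meets the normalizer of $T$ only in $T$. So the two elements are
equal, and the claim is proved.

The orbit of $\xi$ therefore meets the support of $\phi$ in the
disjoint union of the $P$-orbits of those $Z\in\fc$ which are
conjugate to $\xi$. Each has measure $C=\vol(P)/\vol(P\cap T(F))$.
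\end{proof}

The function $\hat\phi$ is a positive multiple of
$Y\mapsto\psi(X(Y))1_{\g_0}(Y)$, and $\psi(X(Y))=\pm1$ on $\g_0$. Let
$r$ be a large integer. By the Campbell--Hausdorff formula,
$U=\exp(2^r\g_0)$ is a torsion free compact open subgroup, and
$\log(gh)\equiv\log g+\log h$ modulo $2^{r+1}\g_0$ for $g,h\in U$.
Hence
$$
f(\exp(2^rY))=\psi(X(Y))\qquad(Y\in\g_0)
$$
defines a sign function $f$ with support $U$.

To compare orbital integrals, let $\G$ act on the Clifford algebra by
left multiplication. The exponential is a bijection from the elements
of $\g$ whose eigenvalues satisfy $|\lambda|<|2|$ to the elements of
$\G(F)$ whose eigenvalues satisfy $|\lambda-1|<|2|$. Both sets are
unions of stable classes, and the first contains $2^r\g_0$. The
bijection preserves centralizers and commutes with isometries over
$\bar F$. So the orbital integrals of $f$ vanish outside the second
set, and on that set
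\begin{equation}\label{exp}
O_{\exp(2^rY)}(f)=C'\,O_Y(\hat\phi)
\end{equation}
with a constant $C'>0$. The same formula then holds for stable and
$\kappa$-orbital integrals.

\begin{proof}[Proof of Theorem \ref{basic}(a)]
The split group $\Spin(V^+)$ has an unramified anisotropic maximal
torus $T$, obtained by twisting a split torus by a Coxeter element. An
anisotropic maximal torus transfers to every inner form
\cite[\S10]{Ko1}. So some oriented isometry over $\bar F$ induces an
$F$-isomorphism from $T$ onto a maximal torus of $\Spin(V^-)$.

Perform the construction above in both groups, with the same $T$, $X$
and $r$. We get functions $\phi^\pm$ and $f^\pm$ and constants
$C^\pm$, and the set $\fc$ is the same on both sides. By Lemma
\ref{orbital}, the stable orbital integral of $\phi^\pm/C^\pm$ at
$\xi$ is the number of elements of $\fc$ in the stable class of $\xi$.
Thus $\phi^+/C^+$ and $\phi^-/C^-$ match. By Theorem \ref{wald} and
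\eqref{exp}, $f^-$ matches a non-zero multiple of $f^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basic}(b)]
Put $\ell=\lfloor N/2\rfloor$. Let $E\supset E_0$ be the unramified
extensions of $F$ of degrees $2\ell$ and $\ell$. Let $W$ be the space
$E$ with the quadratic form $\Tr_{E_0/F}(z\bar z)$. Take $V^\circ=W$
if $N$ is even, and $V^\circ=W\perp\langle1\rangle$ if $N$ is odd. The
equation $z\bar z=1$ defines an unramified anisotropic maximal torus
$\bar T$ of $\SO(V^\circ)$. Let $\phi$ and $f^\circ$ be the functions
constructed from its preimage $T$ in $\G=\Spin(V^\circ)$.

We first show that the stable class of any $Z\in\fc$ is a single orbit
of $\SO(V^\circ)(F)$. These orbits are indexed by the kernel of
$$
H^1(F,\bar T)\longrightarrow H^1(F,\SO(V^\circ)).
$$
The group $H^1(F,\bar T)=E_0^\times/N_{E/E_0}(E^\times)$ has order two
and is generated by $2$. Twisting by the generator multiplies the form
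on $W$ by $2$. By Witt cancellation it suffices to see that this
changes the isometry class of $W$.

Let $d$ be the signed discriminant of $W$. The primitive idempotents
of $E\otimes_FE$ form a hyperbolic basis of $W\otimes_F E$. Frobenius
permutes them in a cycle of length $2\ell$, so it changes the sign of
their exterior product. Hence $F(\sqrt d)$ is the unramified quadratic
extension of $F$. Multiplying the form by $2$ multiplies its Hasse
invariant by the Hilbert symbol $(2,d)$, which is $-1$ because $2$ is
a uniformizer. This proves the assertion about stable classes.

Put $\Phi=\sum_g\phi^g$, with $g$ as in the statement. Its orbital
integrals are invariant under $\SO(V^\circ)(F)$. By Lemma
\ref{orbital} they vanish outside the stable classes meeting $\fc$,
and we have just seen that they are constant on each such class. Since
$H^1(F,\G)$ is trivial \cite[Theorem~6.4]{PlR}, the $\G(F)$-orbits in
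such a class are indexed by the whole group $H^1(F,T)$. As $T$ is
anisotropic, the Galois invariants of the dual torus form a finite
group, dual to $H^1(F,T)$. A character $\kappa$ arising from a triple
with $s\ne1$ is therefore non-trivial on $H^1(F,T)$, and the
$\kappa$-orbital integral of $\Phi$ vanishes.

So $\Phi$ is stabilizing. By Theorem \ref{wald} the same is true of
$\hat\Phi=\sum_g\hat\phi^g$, and by \eqref{exp} it is true of
$\sum_g(f^\circ)^g$.
\end{proof}

\section{Proof of Theorems \ref{surfaces} and \ref{cusped}}\label{sec:low}

For $n=2,3$ we have $G=\SL_2(\F)$, with $\F=\R$ and $\F=\C$
respectively. Here there are explicit characters with equal
multiplicities on the two sides, so the ramified places need not be
balanced as they were in Section \ref{sec:iso}.

Let $F$ now be any finite extension of $\Q_2$, with prime ideal
$\p=(\varpi)$. Let $\psi_0$ be a non-trivial additive character of the
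residue field; its values are $\pm1$. Let $B$ be either $\Mat_2(F)$
with its Iwahori order, or the quaternion division algebra over $F$
with its maximal order. The radical $\mathfrak P$ of the order has a
generator $\Pi$ with $\Pi^2=\varpi$. Writing $\tr$ and $\nrd$ for the
reduced trace and norm, put
\begin{equation}\label{simple}
U=1+\mathfrak P,\qquad\chi(1+y)=\psi_0(\tr(\Pi^{-1}y)).
\end{equation}
In both cases $\chi$ is a character of order two, it is trivial on
$1+\p$, and $\nrd(U)=1+\p$.

We recall the following from \cite[\S\S15, 54, 56]{BH} and \cite{IT}.
The irreducible smooth representations of $B^\times$ which contain
$\chi$ are the representations $\pi(\theta)$ compactly induced from
the characters $\theta$ of $F[\Pi]^\times U$ extending $\chi$. The
$\chi$-eigenspace of $\pi(\theta)$ is a line, on which
$F[\Pi]^\times U$ acts by $\theta$. These representations have
dimension greater than one, and are supercuspidal when $B$ is split.
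The local Jacquet--Langlands correspondence is a bijection between the
two families: it keeps $\theta|_{F^\times}$ and changes the sign of
$\theta(\Pi)$.

Twisting by the unramified character of order two also changes the
sign of $\theta(\Pi)$, so it fixes no $\pi(\theta)$.

\begin{Prop}\label{jl}
Let $k\subset\F$ be totally real if $\F=\R$, and imaginary quadratic
if $\F=\C$. Let $B_1,B_2$ be quaternion algebras over $k$ which split
over $\F$ and ramify at the other archimedean places. Suppose that the
set $S$ of places at which they differ is non-empty and lies above
$2$. Then there are torsion free congruence subgroups
$\Lambda_i\subset B_i^1$ with
$L^2_-(\Lambda_1\bs G)\cong L^2_-(\Lambda_2\bs G)$.
\end{Prop}
\begin{proof}
Identify $B_1$ and $B_2$, together with maximal orders, at all places
outside $S$. Let $\mathcal E$ be the group of squares of those units
of $k$ which are congruent to $1$ modulo $6$. It is trivial when
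$\F=\C$. By Chevalley's theorem \cite{Ch} there is an odd multiple $b$
of $3$ such that every unit congruent to $1$ modulo $b$ lies in
$\mathcal E^2$. In the finite ad\`eles away from $S$, let $U^S$ be the
product of the principal congruence subgroup of level $b$ with the
group of scalars $\mathcal E$. Put
$$
U_i=U^S\times\prod_{v\in S}U_{i,v}\subset B_i^\times(\A_f),
\qquad\chi_i=\prod_{v\in S}\chi_{i,v},
$$
with the factors at $S$ given by \eqref{simple}. The group
$\Gamma_i=B_i^1\cap U_i$ is torsion free, since its elements are
congruent to $1$ modulo $3$. Moreover
\begin{equation}\label{units}
B_i^\times\cap U_i=\mathcal E\,\Gamma_i.
\end{equation}
Indeed, the norm of an element on the left is a unit congruent modulo
$b$ to an element of $\mathcal E^2$, so it lies in $\mathcal E^2$. Let
$\Lambda_i=\{\chi_i(\gamma)\gamma:\gamma\in\Gamma_i\}$. It contains
the congruence subgroup $\Gamma_i\cap\ker\chi_i$, so it is a
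congruence subgroup.

Let $\mathcal A_i$ be the space of functions on
$B_i^\times\bs B_i^\times(\A)$, square integrable modulo the center,
which satisfy three conditions. They transform by $z/|z|$ under the
scalars $z\in\F^\times$, they are right invariant under
$B_{i,v}^\times$ at the other archimedean places, and they transform
by $\chi_i$ under $U_i$. The conditions at $S$ exclude one-dimensional
representations and continuous spectrum. So $\mathcal A_i$ is the sum
of its intersections $\mathcal A_i(\pi)$ with the cuspidal
representations $\pi$ of dimension greater than one.

Apply the global Jacquet--Langlands correspondence and multiplicity
one \cite{JL,GJ}, together with the local facts above. They give a
bijection $\pi_1\leftrightarrow\pi_2$ between the representations
contributing to $\mathcal A_1$ and to $\mathcal A_2$. It commutes with
twisting and preserves the local components outside $S$. Since the
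eigenspaces at $S$ are lines,
$\mathcal A_1(\pi_1)\cong\mathcal A_2(\pi_2)$ as representations of
$G$.

It remains to isolate one connected component. By strong approximation
and the norm theorem, $\nrd$ identifies the components of
$B_i^\times\bs B_i^\times(\A)/U_i$ with the finite group
$$
\mathcal C=\A^\times/k^\times(k_\infty^\times)^0\nrd(U_i),
$$
which is independent of $i$. The group $\mathcal E$ is killed both by
$\chi_i$ and by $z\mapsto z/|z|$. So by \eqref{units} and
\eqref{twist}, restriction to $G$ identifies the functions in
$\mathcal A_i$ supported on the identity component with
$L^2_-(\Lambda_i\bs G)$.

The characters $\eta$ of $\mathcal C$ permute the contributing $\pi$
by twisting. We claim that this action is free. Suppose that
$\eta\ne1$ fixes $\pi$. Then $\eta$ is quadratic, and the transfer of
$\pi$ to $\GL_2$ is induced from the quadratic extension defined by
$\eta$ \cite[\S6]{LL}. Let $v\in S$. The character $\eta_v$ is trivial
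on $1+\p_v$, and the multiplicative group of the residue field has odd
order, so $\eta_v$ is unramified. As it fixes $\pi_v$, it is trivial.
Thus $v$ splits in the quadratic extension. But then the induced
representation is not supercuspidal at $v$, a contradiction.

Choose representatives of the orbits, compatibly with the bijection
$\pi_1\leftrightarrow\pi_2$. Let $\mathcal A_i'$ be the sum of the
spaces $\mathcal A_i(\pi)$ over these representatives. Then
$\mathcal A_1'\cong\mathcal A_2'$, and $\mathcal A_i$ is the
orthogonal sum of the spaces $(\eta\circ\nrd)\mathcal A_i'$. The
characteristic function of the identity component is
$|\mathcal C|^{-1}\sum_\eta\eta\circ\nrd$. Multiplication by it
therefore maps $\mathcal A_i'$ onto $L^2_-(\Lambda_i\bs G)$. This map
commutes with $G$ and multiplies norms by $|\mathcal C|^{-1/2}$, which
proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cusped}]
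The prime $2$ splits in $k=\Q(\sqrt{-7})$. Let $B_1=\Mat_2(k)$, and
let $B_2$ ramify exactly at the two places above $2$. Both manifolds
given by Proposition \ref{jl} have finite volume. The first has cusps,
and the second is closed because $B_2$ is a division algebra. Now
apply Proposition \ref{reps}.
\end{proof}

Propositions \ref{jl} and \ref{reps} also give $(2)\Rightarrow(1)$ in
Theorem \ref{surfaces}, the case $B_1\cong B_2$ being trivial. For the
converse, let $B$ be a Fuchsian algebra over $k$. Let
$\Lambda=B^1\cap U$ be torsion free, with $U\subset B^1(\A_f)$ compact
open. For $\gamma\in\Lambda\smallsetminus\{1\}$, write $\ell(\gamma)$
for its translation length and $\gamma_0$ for its primitive root. For
real $\tau$ with $|\tau|>2$ put
$$
m(\tau)=\sum_{[\gamma]:\ \tr\gamma=\tau}\ell(\gamma_0),
$$
the sum being over conjugacy classes of $\Lambda$. In the Selberg
trace formula for the Dirac operator \cite{BS}, the class of $\gamma$
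is counted with its usual weight times the sign of $\tr\gamma$. Hence
the Dirac spectrum determines the function $m(\tau)-m(-\tau)$. Call
$\tau$ \emph{audible} if $m(\tau)\neq m(-\tau)$. If $\tau$ is audible,
then $\tau$ or $-\tau$ is a trace of $\Lambda$.

\begin{Lem}\label{audible}
Let $p$ be an odd prime. Let $\Omega\subset k\otimes\Q_p$ be an open
set containing traces of elements of $B^1(k\otimes\Q_p)$ arbitrarily
close to $1$. Then $\Omega$ contains an audible number.
\end{Lem}
\begin{proof}
Since $-1\notin U$, the group $\tilde U=U\cup-U$ has a character
$\varepsilon$ with kernel $U$. By strong approximation, $\Lambda$ is
dense in $U$. Let $\phi$ be a locally constant function on
$\widehat\OO_k$. The Chebotarev theorem for closed geodesics \cite{PP}
gives
$$
\lim_{L\to\infty}e^{-L}\sum_{|\tau|\le2\cosh(L/2)}
\bigl(m(\tau)-m(-\tau)\bigr)\phi(\tau)
=\int_{\tilde U}\varepsilon(u)\phi(\tr u)\,du,
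$$
where $U$ has volume one. It suffices to find $\phi$, with
$p$-component supported in $\Omega$, for which the integral is not
zero.

For a rational prime $l$ put
$\tilde U_l=\tilde U\cap B^1(k\otimes\Q_l)$. Choose a finite set
$\mathcal P$ of primes, containing $2$ and $p$, such that $U$ is the
product of a group at $\mathcal P$ and of the norm one groups of a
maximal order at the other primes. We take
$\phi=\prod_{l\in\mathcal P}\phi_l$, with $\phi_l$ supported on
$\tau\equiv2\pmod l$.

If $\tr u_l\equiv2\pmod l$, the identity
$(u_l-1)^2=(\tr u_l-2)u_l$ shows that $u_l$ topologically generates a
pro-$l$ group. Suppose that $u\in\tilde U$ satisfies this congruence
for every $l\in\mathcal P$. Each component $u_l$ is then a limit of
powers of the $\mathcal P$-part of $u$, so it lies in $\tilde U_l$.
Also $\varepsilon(u_l)=1$ for odd $l$. The integral is therefore a
positive multiple of
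$$
\int_{\tilde U_2}\varepsilon(u)\phi_2(\tr u)\,du\ \cdot
\prod_{l\in\mathcal P,\ l\ne2}\ \int_{\tilde U_l}\phi_l(\tr u)\,du.
$$
For odd $l$, let $\phi_l$ be the characteristic function of a small
compact open neighborhood of the trace of an element close to $1$. For
$l=p$ we can take this neighborhood inside $\Omega$. These factors are
then positive.

For $l=2$, take
$\phi_2(\tau)=\prod_{v\mid2}\psi_v(y_v(\tau_v-2))$ when
$\tau\equiv2\pmod8$, and $\phi_2(\tau)=0$ otherwise. Here $\psi_v$ is
a non-trivial additive character of $k_v$, and $y_v\in k_v$ is large.
The critical points of the trace on $B^1(k_v)$ are $\pm1$. The
congruence excludes $-1$, and the Hessian at $1$ is the non-degenerate
form $\tr(Y^2)$. By $2$-adic stationary phase, once all the $y_v$ are
large enough the first integral is $\varepsilon(1)$ times a product of
non-zero Gauss integrals. So it does not vanish.
\end{proof}

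\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorem \ref{surfaces}]
The two surfaces have the same audible numbers. Let $p$ be an odd
prime which splits completely in $k_1$. Let
$\Omega\subset k_1\otimes\Q_p=\Q_p^{[k_1:\Q]}$ consist of the vectors
with distinct coordinates. Lemma \ref{audible} gives an audible $\tau$
with $\Q(\tau)=k_1$. Since $\tau\in k_2$, we get $k_1\subset k_2$. By
symmetry the two fields are equal; call them $k$.

Let $v$ be a place of odd residue characteristic at which $B_1$
splits. Diagonal matrices close to $1$ show that the lemma applies to
the open set where $\tau^2-4$ is a non-zero square in $k_v$. For an
audible $\tau$ in this set, the division algebra $B_2$ contains a
non-central element of norm one and trace $\pm\tau$. So it contains
the quadratic field $k(\sqrt{\tau^2-4})$, in which $v$ splits. Hence
$B_2$ splits at $v$. Exchanging $B_1$ and $B_2$ finishes the proof.
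\end{proof}

\end{document}
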